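\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QMod}{QMod}
\def\Pty{{\sf p}}
\def\mfr{\mathfrak r}\def\mfa{\mathfrak a}\def\mfb{\mathfrak b}
\def\mfm{\mathfrak m}\def\mfu{\mathfrak u}\def\mfn{\mathfrak n}
\def\kk{\Bbbk}

\begin{document}

\title[Relative Cohen-Macaulay invariant subalgebras]
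{Relative Cohen-Macaulay invariant subalgebras without the Artin-Rees property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mfr$ be the radical of an action of a finite group $G$ on a noetherian algebra $R$. He and Zhang proved that $R^G$ inherits from $R$ the Cohen-Macaulay property relative to $\mfr$, under a cofinality condition and an Artin-Rees condition. We show that the first condition is never needed. Neither is the second when $R$ is Artin-Schelter Gorenstein and the homological determinant is trivial. For connected graded Auslander regular Cohen-Macaulay algebras of dimension $d$ and actions of pertinency $p$, we determine when both conditions can be deleted: the theorem remains true if $p\le2$ or $p=d$, and it has counterexamples whenever $3\le p<d$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a finite group acting on a noetherian algebra $R$ of finite GK-dimension. Put $A=R^G$, $B=R*G$ and $e=\frac1{|G|}\sum_{g\in G}g$. The ideal $\mfr=R\cap BeB$ is the \emph{radical} of the action, and
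$$\Pty(R,G)=\GKdim R-\GKdim R/\mfr$$
is its \emph{pertinency}. This number governs the noncommutative Auslander theorem (cf. \cite{BHZ}, and \cite{LZ} for recent progress). If $R$ is connected graded and $\mfr$ has finite codimension, the local cohomology of $A$ at $\mfa=A\cap\mfr$ is known to be controlled by that of $R$ (cf. \cite{AZ,JZ}).

He and Zhang \cite{HZ} studied the general case. Write $H^i_I=\varinjlim\Ext^i_S(S/I^n,-)$ for local cohomology at an ideal $I$ of a noetherian algebra $S$, and let $p=\Pty(R,G)$. They call $R$ \emph{$G$-Cohen-Macaulay} if $H^i_\mfr(R)=0$ for $i\ne p$, and they call $A$ \emph{$\mfa$-Cohen-Macaulay of dimension $p$} if $H^i_\mfa(A)=0$ for $i\ne p$. Their main theorem \cite[Theorem 0.1]{HZ} says that the first property implies the second, provided that
\begin{itemize}
\item[(AR)] $\mfa$ has the right Artin-Rees property, and
\item[(C)] $\mfa R=R\mfa$, and the filtrations $\{\mfa^nR\}$ and $\{\mfr^n\}$ are cofinal.
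\end{itemize}
If $R$ also has finite global dimension, they deduce the duality formula
\begin{equation}\label{eq-dual}
H^i_\mfa(X)\cong\Tor^A_{p-i}(X,H^p_\mfa(A))\qquad(X\in\Mod A,\ i\ge0).
\end{equation}
We know of no later work that weakens (AR) or (C). The purpose of this paper is to decide how far they can be removed.

For brevity, we call $R$ \emph{regular of dimension $d$} if it is noetherian, connected graded, Auslander regular and GK-Cohen-Macaulay, of global dimension $d$. Actions on graded algebras preserve the grading.

\begin{theorem}[Theorems \ref{thm-gcm}, \ref{thm-gor} and \ref{thm-small}]\label{thm0.1}
Let $R$ be $G$-Cohen-Macaulay and let $p=\Pty(R,G)$. Then $H^i_\mfa(A)=0$ for $i<p$, and $H^p_\mfa(A)\cong H^p_\mfr(R)^G$. Moreover, $A$ is $\mfa$-Cohen-Macaulay of dimension $p$ in each of the following cases.
\begin{itemize}
\item[(i)] $\mfr$ is weakly stable (Definition \ref{def-ws}). This follows from {\rm(AR)} alone.
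\item[(ii)] $R$ is Artin-Schelter (AS) Gorenstein and the action has trivial homological determinant.
\item[(iii)] $R$ is regular of dimension $d$, and $p\le2$ or $p=d$.
\end{itemize}
\end{theorem}

Part (i) contains the theorem of He and Zhang. Part (ii) is the usual setting of the noncommutative McKay correspondence, and it includes actions for which (AR) fails (Example \ref{ex-gor}). Part (iii) covers every regular algebra of dimension at most three. One may hope that the conclusion needs no hypothesis at all. This fails in every case left open by (iii).

\begin{theorem}[Theorem \ref{thm-counter}]\label{thm0.2}
Assume that $\operatorname{char}\kk\ne2,3$ and that $\kk$ contains a primitive cube root of unity. Let $3\le p<d$. There is an action of pertinency $p$ of a cyclic group $G$ on a regular algebra $R$ of dimension $d$, such that $R$ is $G$-Cohen-Macaulay, but $H^i_\mfa(A)\ne0$ for $i=p+1$ and for infinitely many other $i$.
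\end{theorem}

\begin{corollary}\label{cor0.3}
Let $\kk$ be as in Theorem \ref{thm0.2} and fix $0\le p\le d$. Consider all actions of pertinency $p$ on regular algebras $R$ of dimension $d$ such that $R$ is $G$-Cohen-Macaulay. The following are equivalent.
\begin{itemize}
\item[(i)] For all these actions, $A$ is $\mfa$-Cohen-Macaulay of dimension $p$.
\item[(ii)] For all these actions, formula \eqref{eq-dual} holds.
\item[(iii)] $p\le2$ or $p=d$.
\end{itemize}
\end{corollary}

In Section \ref{sec1} we show that the two filtrations in (C) are always cofinal. Consequently the equivalence of quotient categories in \cite[Theorem 6.4]{HZ} holds for every action. In Section \ref{sec2} we compare $H^i_\mfr(R)^G$ and $H^i_\mfa(A)$ by a long exact sequence, and we give a necessary and sufficient condition for \eqref{eq-dual}. The sequence comes from the standard adjunction attached to an idempotent (cf. \cite{APT}). The notion of weak stability is due to Vyas and Yekutieli \cite{VY}. Section \ref{sec3} treats Gorenstein algebras by local duality, in the manner of \cite{JZ}. Section \ref{sec4} treats $p\le2$ by an Euler characteristic argument, and Section \ref{sec5} contains the counterexamples.

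Throughout, $\kk$ is a field in which $|G|$ is invertible. Noetherian means left and right noetherian, and modules are right modules unless stated otherwise. Results of \cite{HZ} are numbered as in its arXiv version.

\section{Radicals and quotient categories}\label{sec1}

The algebra $A$ is noetherian, and $R$ is finitely generated over $A$ on both sides (cf. \cite{Mo}). We identify $A$ with $eBe$, and $R$ with the $B$-module $eB=eR$. For a $B$-module $M$ we have $M^G=Me$. The ideal $\mfr$ is $G$-stable, so $\mfb=\mfr B$ is an ideal of $B$, and $\Gamma_\mfb=\Gamma_\mfr$ on $B$-modules. Here $\Gamma_I=H^0_I$ is the $I$-torsion functor. Since $B$ is free over $R$, injective $B$-modules are injective over $R$. Hence $H^i_\mfr(M)$ may be computed in $\Mod B$, and it is a $B$-module.

\begin{lemma}\label{lem-cof}
For all $n\ge1$ we have $\mfr^{2n}\subseteq\mfa^nR\subseteq\mfr^n$ and $\mfr^{2n}\subseteq R\mfa^n\subseteq\mfr^n$. In particular, $\Gamma_\mfr(M)=\Gamma_\mfa(M)$ for every $R$-module $M$.
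\end{lemma}

\begin{proof}
We have $\mfr\subseteq BeB=ReR$ and $e\mfr e=e\mfa$. Therefore
$$e\mfr^2\subseteq e\mfr ReR=e\mfr eR=e\mfa R.$$
The map $r\mapsto er$ is injective, so $\mfr^2\subseteq\mfa R$. By induction,
$\mfr^{2n}\subseteq\mfa R\,\mfr^{2n-2}=\mfa\,\mfr^{2n-2}\subseteq\mfa^nR$.
The inclusion $\mfa^nR\subseteq\mfr^n$ is clear, and the other side is symmetric.
\end{proof}

Let $\QMod_\mfa A$ and $\QMod_\mfb B$ be the quotients of $\Mod A$ and $\Mod B$ by the torsion modules. The next result can also be obtained from Lemma \ref{lem-cof} and the general criterion \cite[Theorem 1.2]{CLW}.

\begin{proposition}
The functor $M\mapsto M^G$ induces an equivalence $\QMod_\mfb B\simeq\QMod_\mfa A$.
\end{proposition}

\begin{proof}
This functor is exact and has the fully faithful right adjoint $\Hom_A(Be,-)$. So it identifies $\Mod A$ with the quotient of $\Mod B$ by the modules $N$ with $Ne=0$. Such an $N$ is killed by $BeB$, hence by $\mfr$. It remains to see that $M$ is torsion if and only if $Me$ is. One direction is clear. If $Me$ is torsion, then $Me\subseteq\Gamma_\mfr(M)$ by Lemma \ref{lem-cof}. Thus $M/\Gamma_\mfr(M)$ is killed by $e$, and $M$ is torsion.
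\end{proof}

\begin{definition}\label{def-ws}
An ideal $I$ of a noetherian algebra is \emph{weakly stable} if $H^i_I(N)=0$ for all $i>0$ and all $I$-torsion modules $N$.
\end{definition}

In \cite{VY} this is required only for $N=\Gamma_I(E)$ with $E$ injective. The two conditions agree, because every torsion module has a resolution by such modules.

\begin{lemma}\label{lem-basic}
Let $I$ be an ideal of a noetherian algebra $S$.
\begin{itemize}
\item[(i)] $H^1_I(N)=0$ for every $I$-torsion module $N$.
\item[(ii)] If $S$ has finite global dimension and $H^i_I(S)=0$ for $i>q$, then $H^i_I=0$ for $i>q$.
\item[(iii)] If {\rm(AR)} holds, then $\mfr$ is weakly stable.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Embed $N$ in an injective module $E$. Torsion modules are closed under extensions, so $\Gamma_I(E)\to\Gamma_I(E/N)$ is surjective.

(ii) The functors $H^i_I$ commute with direct limits, so the claim holds on projective modules. Now use induction on projective dimension.

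(iii) Let $N\subseteq M$ be finitely generated $R$-modules. They are finitely generated over $A$, so $N\cap M\mfa^n\subseteq N\mfa$ for some $n$. By Lemma \ref{lem-cof}, $N\cap M\mfr^{2n}\subseteq N\mfr$. Thus $\mfr$ has the right Artin-Rees property. Hence injective envelopes of torsion modules are torsion \cite[Lemma 5.1]{HZ}, and a torsion module has an injective resolution by torsion modules.
\end{proof}

\section{Local cohomology of invariant subalgebras}\label{sec2}

For an $A$-module $X$, put $W(X)=\RHom_A(Be,X)$. It is a bounded below complex of $B$-modules. We use the notation $H^i_\mfr$ also for the hypercohomology of such complexes.

\begin{lemma}\label{lem-W}
For every $A$-module $X$ we have $H^i_\mfa(X)\cong H^i_\mfr(W(X))^G$. Moreover, $\Ext^i_B(N,W(X))=0$ for all $i$ if $N^G=0$.
\end{lemma}

\begin{proof}
Let $J^\cdot$ be an injective resolution of $X$, and let $W^\cdot=\Hom_A(Be,J^\cdot)$. Then $\Hom_B(N,W^\cdot)=\Hom_A(Ne,J^\cdot)$ for every $B$-module $N$. So $W^\cdot$ consists of injective $B$-modules, and the second claim follows. Since $W^\cdot e=J^\cdot$, Lemma \ref{lem-cof} gives $\Gamma_\mfr(W^\cdot)^G=\Gamma_\mfa(J^\cdot)$.
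\end{proof}

For a $B$-module $M$, complete the adjunction map to a triangle
$$M\longrightarrow W(M^G)\longrightarrow C(M)\longrightarrow M[1].$$
The first map becomes an isomorphism after multiplication by $e$. So the cohomology modules of $C(M)$ are killed by $BeB$. By Lemma \ref{lem-W},
\begin{equation}\label{eq-C}
\Ext^i_B(N,C(M))\cong\Ext^{i+1}_B(N,M)\qquad\text{if }N^G=0.
\end{equation}
We will also use the spectral sequence
\begin{equation}\label{eq-ss}
E_2^{s,j}=H^s_\mfr(H^jC(M))^G\Longrightarrow H^{s+j}_\mfr(C(M))^G.
\end{equation}

\begin{theorem}\label{thm-les}
Let $M$ be a $B$-module.
\begin{itemize}
\item[(i)] There is a long exact sequence
$$\cdots\to H^i_\mfr(M)^G\xrightarrow{\ \theta^i_M\ }H^i_\mfa(M^G)\to H^i_\mfr(C(M))^G\to H^{i+1}_\mfr(M)^G\to\cdots,$$
in which $\theta$ is a morphism of $\delta$-functors.
\item[(ii)] If $H^i_\mfr(M)=0$ for $i<q$, then $\theta^i_M$ is bijective for $i\le q$.
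\item[(iii)] The maps $\theta^i_M$ are bijective for all $i$ and $M$ if and only if
\begin{equation}\tag{T}
H^i_\mfr(N)^G=0\text{ for all $i$ and all $B$-modules $N$ with }N^G=0.
\end{equation}
Condition {\rm(T)} holds if $\mfr$ is weakly stable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply $H^i_\mfr(-)^G$ to the triangle and use Lemma \ref{lem-W}.

(ii) The minimal injective resolution of $M$ is torsion-free in degrees less than $q$ \cite[Lemma 5.2]{HZ}. Hence $\Ext^i_B(B/BeB,M)=0$ for $i<q$. If $j$ is the least degree in which $C(M)$ has cohomology, then
$$0\ne H^jC(M)=\Ext^j_B(B/BeB,C(M)),$$
so $j\ge q-1$ by \eqref{eq-C}. In \eqref{eq-ss} the column $s=0$ vanishes because $(H^jC(M))^G=0$. The column $s=1$ vanishes by Lemma \ref{lem-basic}(i). Thus $H^i_\mfr(C(M))^G=0$ for $i\le q$, and (i) applies.

(iii) If (T) holds, then \eqref{eq-ss} vanishes identically. For the converse take $M=N$. Finally, a module $N$ with $N^G=0$ is torsion. If $\mfr$ is weakly stable, then $H^0_\mfr(N)=N$ and the higher local cohomology of $N$ is zero, which gives (T).
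\end{proof}

Taking $M=R$ we obtain the following.

\begin{theorem}\label{thm-gcm}
Assume that $H^i_\mfr(R)=0$ for $i\ne p$. Then
$$H^i_\mfa(A)\cong\begin{cases}0,&i<p,\\ H^p_\mfr(R)^G,&i=p,\\ H^i_\mfr(C(R))^G,&i>p.\end{cases}$$
If {\rm(T)} holds, then $A$ is $\mfa$-Cohen-Macaulay of dimension $p$. This applies when $\mfr$ is weakly stable, and in particular under {\rm(AR)}.
\end{theorem}

Condition (T) is exactly what the duality formula requires.

\begin{theorem}\label{thm-dual}
Let $R$ be $G$-Cohen-Macaulay of finite global dimension, and let $p=\Pty(R,G)$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(T)} holds.
\item[(ii)] Formula \eqref{eq-dual} holds.
\item[(iii)] $H^i_\mfa(R)=0$ for all $i>p$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Every $A$-module $X$ is isomorphic to $(X\otimes_AeB)^G$. By Theorem \ref{thm-les} and Lemma \ref{lem-basic}(ii), $H^i_\mfa=0$ for $i>p$. So $H^p_\mfa$ is right exact. It commutes with direct sums, hence it is isomorphic to $-\otimes_AH^p_\mfa(A)$. The functors $H^{p-j}_\mfa$ $(j\ge0)$ form a homological $\delta$-functor, and for $j>0$ they vanish on projective modules by Theorem \ref{thm-gcm}. So they are the left derived functors of $H^p_\mfa$.

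(ii)$\Rightarrow$(iii). This is clear.

(iii)$\Rightarrow$(i). The module $B$ is free over $R$, and $B^G=Be\cong R$ as an $A$-module. The map $\theta^i_B$ is bijective for $i\le p$ by Theorem \ref{thm-les}(ii), and for $i>p$ its source and target are zero. Hence $\theta_M$ is bijective for projective $M$. Since $B$ has finite global dimension \cite[7.5.6]{MR}, the five lemma extends this to all $M$.
\end{proof}

\section{Artin-Schelter Gorenstein algebras}\label{sec3}

For a connected graded algebra $S$, write $\mfm=\mfm_S=S_{\ge1}$. Let $(-)^*$ denote the graded dual. The following lemma is well known (cf. \cite[Section 8]{AZ}).

\begin{lemma}\label{lem-base}
Let $S\to S'$ be a homomorphism of noetherian connected graded algebras, with $S'$ finitely generated over $S$ on both sides. Then $H^i_{\mfm_S}(M)\cong H^i_{\mfm_{S'}}(M)$ naturally in $M\in\Mod S'$. In particular, $\mfm_S$ is weakly stable.
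\end{lemma}

\begin{proof}
The two torsion functors agree, since $S_{\ge n}S'$ has finite codimension in $S'$. If $E$ is an injective $S'$-module, then
$$\Ext^i_S(S/S_{\ge n},E)\cong\Hom_{S'}(\Tor_i^S(S/S_{\ge n},S'),E).$$
For $i>0$ this Tor group is finite dimensional and lies in degrees $\ge n$. So the direct limit over $n$ is zero, and the first claim follows. For $S'=\kk$ it gives $H^i_{\mfm_S}(\kk)=0$ for $i>0$. Every torsion module is a direct limit of iterated extensions of $\kk$.
\end{proof}

Let $R$ be a noetherian AS-Gorenstein algebra of injective dimension $d$. We recall two facts.
\begin{itemize}
\item[(a)] The functor $\Gamma_\mfm$ has finite cohomological dimension, and $H^i_\mfm(R)=0$ for $i\neq d$. The bimodule $\omega_R=H^d_\mfm(R)^*$ is free on each side on one homogeneous generator $\xi$. We have $r\xi=\xi\nu(r)$ for a graded automorphism $\nu$, the Nakayama automorphism \cite{Ye}.
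\item[(b)] Let $S$ be noetherian connected graded, with $\Gamma_\mfm$ of finite cohomological dimension. Then $R\Gamma_\mfm(M)^*\cong\RHom_S(M,R\Gamma_\mfm(S)^*)$ naturally in the graded module $M$ \cite[Theorem 5.1]{VdB}.
\end{itemize}
The group $G$ acts on $\omega_R$ compatibly with the bimodule structure, and it preserves the line $\kk\xi$. Applying $g\in G$ to the equation $r\xi=\xi\nu(r)$ gives $\nu g=g\nu$. So $\nu$ extends to an automorphism of $B$ fixing $e$, and
\begin{equation}\label{eq-nu}
\nu(\mfr)=\mfr.
\end{equation}

Put $\omega_A=H^d_{\mfm_A}(A)^*$. This module always inherits the relative Cohen-Macaulay property.

\begin{theorem}\label{thm-gor}
Let $R$ be a noetherian AS-Gorenstein algebra.
\begin{itemize}
\item[(i)] For every $i$, $H^i_\mfa(\omega_A)$ is isomorphic to a direct summand of $H^i_\mfr(R)$.
\item[(ii)] Assume that $A$ is AS-Gorenstein, as it is when the homological determinant is trivial. If $R$ is $G$-Cohen-Macaulay, then $A$ is $\mfa$-Cohen-Macaulay of dimension $\Pty(R,G)$.
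\end{itemize}
\end{theorem}

\begin{proof}
(i) Every $A$-module $X$ is a direct summand of $X\otimes_AR$. By Lemma \ref{lem-base} and (a), $\Gamma_{\mfm_A}$ has finite cohomological dimension, and $R\Gamma_{\mfm_A}(A)^*\cong\omega_A[d]$. Now (b) and Lemma \ref{lem-base} give
$$\Ext^j_A(R,\omega_A)\cong H^{d-j}_{\mfm_A}(R)^*\cong H^{d-j}_{\mfm_R}(R)^*.$$
These isomorphisms are natural with respect to left multiplication by $R$, so they are isomorphisms of right $R$-modules. Therefore $W(\omega_A)$ has cohomology only in degree zero, and that cohomology is isomorphic to $R$ as an $R$-module. By Lemma \ref{lem-W}, $H^i_\mfa(\omega_A)$ is the invariant part of $H^i_\mfr(W(\omega_A))\cong H^i_\mfr(R)$.

(ii) If the homological determinant is trivial, then $A$ is AS-Gorenstein by \cite[Theorem 3.3]{JZ}. If $A$ is AS-Gorenstein, then (a), applied to $A$, shows that $\omega_A\cong A$ as an ungraded module. Now use (i).
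\end{proof}

\section{Group actions with $\Pty(R,G)\le2$}\label{sec4}

\begin{setup}\label{set}
In this section $R$ is regular of dimension $d$. Thus $R$ is noetherian and connected graded of global dimension $d$, and it is Auslander regular and GK-Cohen-Macaulay.
\end{setup}

Such an algebra is an AS-regular domain of GK-dimension $d$ \cite[Theorems 4.8 and 6.3]{Le}. For a nonzero finitely generated module $M$ on either side, the first nonzero $\Ext^i(M,R)$ occurs for $i=d-\GKdim M$, and $\GKdim\Ext^i(M,R)\le d-i$ for all $i$. The GK-dimension of a finitely generated graded module depends only on its Hilbert function (cf. \cite{KL}). In particular it is exact, and it is the same on both sides for the graded bimodules below.

\begin{lemma}\label{lem-equi}
Let $I$ be a graded ideal, let $P$ be a prime minimal over $I$, and put $c=d-\GKdim R/P$. Then $H^c_I(R)\ne0$.
\end{lemma}

\begin{proof}
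Call a graded module \emph{small} if its GK-dimension is at most $d-c$. Fix $n\ge1$, and let $L/I^n$ be the largest small graded left submodule of $R/I^n$. Then $L$ is an ideal, and $M=R/L$ has no nonzero small graded left submodule. We first show that $L\not\subseteq P$, by the standard affiliated series argument.

If $M\neq0$, choose $Q_1$ maximal among the right annihilators of nonzero graded sub-bimodules of $M$. It is a prime ideal containing $I$. Let $M_1=\{x\in M\mid xQ_1=0\}$. Since $M_1$ is not small, neither is $R/Q_1$. Write $Q_1=\sum_jq_jR$ with finitely many homogeneous $q_j$. The map $x\mapsto(xq_j)_j$ embeds $M/M_1$, as a left module, in a sum of shifts of $M$. So $M/M_1$ again has no nonzero small graded left submodule, and we may repeat the construction. We obtain primes $Q_1,\dots,Q_r\supseteq I$ such that $Q_r\cdots Q_1\subseteq L$ and no $R/Q_j$ is small. If $L\subseteq P$, then $Q_j\subseteq P$ for some $j$, so $Q_j=P$ by minimality. This is impossible because $R/P$ is small.

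Hence the map $L/I^n\to R/P$ has a small kernel, and its cokernel $R/(L+P)$ has GK-dimension less than $d-c$. It follows that $\Ext^c_R(R/P,R)\to\Ext^c_R(L/I^n,R)$ is injective. This map factors through $\Ext^c_R(R/I^n,R)$. As $n$ is arbitrary, the nonzero module $\Ext^c_R(R/P,R)$ embeds in $H^c_I(R)$.
\end{proof}

\begin{lemma}\label{lem-flat}
Let $P$ be a graded prime with $\GKdim R/P\ge d-2$, and let $K$ be the Goldie quotient ring of $R/P$. Then $\Tor^R_i(Y,K)=0$ for all $i\ge3$ and all $R$-modules $Y$.
\end{lemma}

\begin{proof}
Regard $R/P$ as a left module, and let $Z_j=\Ext^j_{R^\circ}(R/P,R)$. This is a graded $(R/P,R)$-bimodule, finitely generated on the right. Let $L\supseteq P$ be the left annihilator of $Z=\bigoplus_{j\ge3}Z_j$. Evaluation at homogeneous right generators of $Z$ embeds $R/L$ in a finite sum of shifts of $Z$. So $\GKdim R/L\le d-3$, and $L\ne P$. Thus $L$ contains an element $c$ which is regular modulo $P$.

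Dualizing a finite free resolution of $R/P$ gives a spectral sequence
$$\Ext^s_R(Z_j,Y)\Longrightarrow\Tor^R_{j-s}(Y,R/P),$$
natural in the left module $R/P$. Right multiplication by $c$ on $R/P$ induces zero on $Z_j$ for $j\ge3$. It is therefore nilpotent on $\Tor_i^R(Y,R/P)$ for $i\ge3$. Since $c$ is invertible in $K$, we get $\Tor^R_i(Y,K)=\Tor^R_i(Y,R/P)\otimes_{R/P}K=0$.
\end{proof}

\begin{theorem}\label{thm-cd2}
Let $I$ be a graded ideal with $\nu(I)=I$ and $H^i_I(R)=0$ for all $i>2$. Then $I$ is weakly stable.
\end{theorem}

\begin{proof}
We may assume that $0\ne I\ne R$. Replacing $I$ by its prime radical, we may also assume that $I$ is semiprime. By Lemma \ref{lem-basic}(ii), $H^i_I=0$ for $i>2$. Hence $H^2_I\cong-\otimes_RD$, where $D=H^2_I(R)$. By Lemma \ref{lem-basic}(i), this functor is exact on torsion modules. If $D=ID$, it vanishes on $R/I$-modules, hence on all torsion modules, and we are done. Suppose that there is an element $x\in D\setminus ID$.

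\emph{Step 1: $I^mx=0$ for some $m\geq1$.} By local duality, $\Ext^2_R(R/I^m,\omega_R)\cong H^{d-2}_\mfm(R/I^m)^*$ as left $R$-modules. By Lemma \ref{lem-base}, $H^{d-2}_\mfm(R/I^m)$ is a right $R/I^m$-module, so its dual is killed on the left by $I^m$. The bimodules $\omega_R$ and $R$ differ by a twist by $\nu$, and $\nu(I)=I$. So $I^m\Ext^2_R(R/I^m,R)=0$. The module $D$ is the direct limit of these modules.

\emph{Step 2: the ideal $J=\{r\in R\mid I^mr\subseteq I^{m+1}\}$ is not contained in $I$.} Write $I^m=\sum_{j=1}^sRa_j$. The map $r\mapsto(a_jr)_j$ gives an exact sequence of torsion modules
$$0\to J/I^{m+1}\to R/I^{m+1}\to(R/I^{m+1})^s.$$
Tensoring with $D$ shows that $JD/I^{m+1}D$ is the kernel of the map $y\mapsto(a_jy)_j$ on $D/I^{m+1}D$. By Step 1, $x\in JD$. Since $x\notin ID$, the claim follows.

\emph{Step 3: an Euler characteristic.} Choose a prime $P$ minimal over $I$ with $J\not\subseteq P$, and let $K$ be the Goldie quotient ring of $R/P$. Choose $c\in J$ regular modulo $P$. For $a\in I^m$ and $y\in K$, the element $a\otimes y=ac\otimes c^{-1}y$ of $I^m\otimes_RK$ is zero, because $ac\in I^{m+1}\subseteq I^mP$. Thus $I^m\otimes_RK=0$, and
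$$\Tor_0^R(R/I^m,K)=K,\qquad\Tor_1^R(R/I^m,K)=0.$$
By Lemma \ref{lem-equi}, $\GKdim R/P\ge d-2$. So $\Tor_i^R(R/I^m,K)=0$ for $i\ge3$ by Lemma \ref{lem-flat}. The alternating sum of the lengths of the right $K$-modules $\Tor^R_i(R/I^m,K)$ is therefore positive.

On the other hand, let $F_\bullet$ be a finite free resolution of $R/I^m$. Since $R$ is a noetherian domain and $I\neq0$, tensoring with the quotient division ring of $R$ gives $\sum_i(-1)^i\operatorname{rank}F_i=0$. Hence the complex $F_\bullet\otimes_RK$ has Euler characteristic zero. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm-small}
Let $R$ satisfy Setup \ref{set} and be $G$-Cohen-Macaulay. If $p=\Pty(R,G)$ satisfies $p\le2$ or $p=d$, then $A$ is $\mfa$-Cohen-Macaulay of dimension $p$, and \eqref{eq-dual} holds.
\end{theorem}

\begin{proof}
If $p\le2$, then $\mfr$ is weakly stable by \eqref{eq-nu} and Theorem \ref{thm-cd2}. If $p=d$, then $\mfr$ has finite codimension, so it is weakly stable by Lemma \ref{lem-base}. Apply Theorems \ref{thm-gcm} and \ref{thm-dual}.
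\end{proof}

\section{Group actions with $3\le\Pty(R,G)<d$}\label{sec5}

In this section $\operatorname{char}\kk\ne2,3$, and $\zeta\in\kk$ is a primitive cube root of unity. We construct two families of actions. In both of them, the radical has a component on which (T) fails, and a second component which makes $R$ a $G$-Cohen-Macaulay algebra.

We need two preliminary lemmas. Let $G$ be cyclic of order $2$ or $6$. Write its character group additively, and let $R=\bigoplus_\lambda R^{(\lambda)}$ be the isotypic decomposition. The first lemma is a known description of the radical of a grading (cf. \cite{KZ}).

\begin{lemma}\label{lem-rad}
We have $\mfr\cap R^{(\lambda)}=\bigcap_\alpha R^{(\alpha)}R^{(\lambda-\alpha)}$. In particular, if $|G|=2$, then $\mfr$ is generated by the $(-1)$-eigenspace. If $|G|=6$, $\lambda$ generates the character group and $x\in R^{(\lambda)}$, then $x^6\in\mfr$.
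\end{lemma}

\begin{proof}
Let $e_\beta$ be the primitive idempotents of $\kk G$, with $e_0=e$ and $xe_\beta=e_{\beta+\lambda}x$ for $x\in R^{(\lambda)}$. Such an $x$ lies in $BeB=ReR$ if and only if every $xe_\beta$ lies in $e_{\beta+\lambda}ReRe_\beta=R^{(\beta+\lambda)}R^{(-\beta)}e_\beta$.
\end{proof}

\begin{lemma}\label{lem-gcm}
Let $R$ be regular of dimension $d$, with $\GKdim R/\mfr=1$. Suppose that there are graded right ideals $V_1\supseteq V_2\supseteq\cdots$ with $\mfr^n\subseteq V_n$, $\bigcap_nV_n=0$ and $\Gamma_\mfm(R/V_n)=0$. Then $R$ is $G$-Cohen-Macaulay.
\end{lemma}

\begin{proof}
We have $\Ext^i_R(R/\mfr^n,R)=0$ for $i<d-1$ and for $i>d$. By local duality, $\Ext^d_R(R/\mfr^n,R)$ is dual to the finite dimensional space $\Gamma_\mfm(R/\mfr^n)$, which lies in $V_n/\mfr^n$. In any fixed degree, $V_{n'}$ is zero for large $n'$. So the map $\Gamma_\mfm(R/\mfr^{n'})\to\Gamma_\mfm(R/\mfr^n)$ is zero for $n'\gg n$. Hence $H^d_\mfr(R)=0$.
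\end{proof}

To check regularity we use the following fact \cite[Lemma 8.2]{ATV}, \cite[Theorem 5.10]{Le}. Let $g$ be a homogeneous regular normal element of positive degree in a connected graded algebra $S$. If $S/(g)$ is noetherian, Auslander-Gorenstein and GK-Cohen-Macaulay, then so is $S$.

Fix $m\ge0$. In both families, $w_1,\dots,w_m$ are central variables of degree one, and $\sigma$ is an involution with $\sigma(w_j)=-w_j$.

\begin{example}[Type I]\label{ex-I}
Let $R_{\rm I}$ be the Ore extension $\kk[s,u,z][h;\delta]$, with generators of degree one and
$$hs-sh=zu,\qquad hu-uh=zs,\qquad hz=zh.$$
Put $R=R_{\rm I}[w_1,\dots,w_m]$. Let $\sigma$ fix $s,z$ and negate $h,u$, and let $G=\langle\sigma\rangle$.
\end{example}

\begin{example}[Type II]\label{ex-II}
Let $R_{\rm II}$ be generated over the central polynomial ring $\kk[z]$ by $x$ and $y$, with $\deg x=\deg z=1$ and $\deg y=2$, subject to $r_1=r_2=0$, where
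$$r_1=x^3y+x^2yx+xyx^2+yx^3-2z^2(xy+yx),\qquad r_2=y^2+x^4-2z^2x^2.$$
Put $R=R_{\rm II}[w_1,\dots,w_m]$. Let $\sigma$ fix $z$ and negate $x,y$. Let $\tau$ act in degree $i$ as multiplication by $\zeta^i$, and let $G=\langle\sigma,\tau\rangle\cong\mathbb Z/6$.
\end{example}

The algebra $R_{\rm I}$ is a homogenized enveloping algebra. The quotient $R_{\rm II}/(z)$ belongs to the class of weighted AS-regular algebras studied by Stephenson \cite{St}. We verify directly what we need about it.

\begin{lemma}\label{lem-II}
Put $f=x^2y+yx^2-2z^2y\in R_{\rm II}$. Then $xf=-fx$ and $yf=fy$, and the elements
$$z^hf^ix^j(yx)^ly^\epsilon\qquad(h,i,j,l\ge0,\ \epsilon\in\{0,1\})$$
form a basis of $R_{\rm II}$. This algebra is regular of dimension $4$, and $\kk[z]=R_{\rm II}/(x,y)$ has the free resolution
\begin{equation}\label{eq-res}
0\to R_{\rm II}\xrightarrow{\binom xy}R_{\rm II}^2\xrightarrow{\ N\ }R_{\rm II}^2\xrightarrow{(x\ y)}R_{\rm II}\to\kk[z]\to0,
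\end{equation}
where
$$N=\begin{pmatrix}x^2y+xyx+yx^2-2z^2y&x^3-2z^2x\\ x^3-2z^2x&y\end{pmatrix}.$$
\end{lemma}

\begin{proof}
Put $v=x^2-z^2$, so that $f=vy+yv$. The relations say that $xf+fx=0$ and $y^2=z^4-v^2$. They imply $fy-yf=vy^2-y^2v=0$. Thus $R_{\rm II}$ is presented over $\kk[z]$ by the reductions
$$xf\to-fx,\quad yf\to fy,\quad yx^2\to f-x^2y+2z^2y,\quad y^2\to z^4-v^2.$$
We order words by degree, and then lexicographically with $f<x<y$. The ambiguities are $yx^2f$, $y^2f$, $y^2x^2$ and $y^3$. The first two resolve because $f$ can be moved to the left past $x^2$ and $y$. The last two resolve because
\begin{align*}
y(yv)&\to y(f-vy)\to fy-(f-vy)y=vy^2,\\
yv^2&\to(f-vy)v\to fv-v(f-vy)\to v^2y.
\end{align*}
The diamond lemma \cite{Be} gives the basis. The Hilbert series is therefore $1/\big((1-t)^2(1-t^2)(1-t^3)\big)$.

The basis shows that $z,f,x^2$ is a regular normalizing sequence, with quotient $\kk\langle x,y\rangle/(x^2,y^2)$. In this quotient $xy+yx$ is central, and factoring it out leaves an exterior algebra. Comparing Hilbert series, we see that $xy+yx$ is regular. So $R_{\rm II}$ is noetherian, Auslander-Gorenstein and GK-Cohen-Macaulay, of GK-dimension $4$.

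We have $(x\ y)N=(r_1\ r_2)$ and $N\binom xy=\binom{r_1}{r_2}$. So \eqref{eq-res} is a complex. It is exact at the two free modules on the right, because $r_1,r_2$ are defining relations over $\kk[z]$. It is exact on the left, because left multiplication by $x$ is injective on the basis. The generators of the free modules have degrees $6$; $5,4$; $1,2$; and $0$. Since
$$1-t-t^2+t^4+t^5-t^6=(1-t)(1-t^2)(1-t^3),$$
the Hilbert series shows that the remaining homology is zero. Hence $\kk=\kk[z]/(z)$ has finite projective dimension, and $R_{\rm II}$ is regular.
\end{proof}

In both types let $U=R[z^{-1}]_0\cong R/(z-1)$, so that $R[z^{-1}]=U[z^{\pm1}]$. Let $\mfu$ be the ideal of $U$ generated by the images of all generators other than $z$. Then $U/\mfu=\kk$. By Lemma \ref{lem-rad}, $\mfu$ is the radical of the action of $\langle\sigma\rangle$ on $U$; in type I we use that $s=hu-uh$ in $U$. In type II, $\tau$ fixes $U$ and multiplies $z$ by $\zeta$. Put $z_0=z$ in type I and $z_0=z^3$ in type II. Lemma \ref{lem-rad} then gives
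$$\mfr[z^{-1}]=\mfu[z^{\pm1}],\qquad A[z_0^{-1}]=U^\sigma[z_0^{\pm1}],\qquad\mfa[z_0^{-1}]=\mfu^\sigma[z_0^{\pm1}].$$
Ext groups from finitely generated modules commute with central flat base change. Therefore
\begin{equation}\label{eq-loc}
H^i_\mfa(A)[z_0^{-1}]\cong H^i_{\mfu^\sigma}(U^\sigma)\otimes\kk[z_0^{\pm1}].
\end{equation}

\begin{proposition}\label{prop-gcm}
In both types, $R$ is regular of dimension $m+4$, we have $\Pty(R,G)=m+3$, and $R$ is $G$-Cohen-Macaulay.
\end{proposition}

\begin{proof}
\emph{Type I.} As an Ore extension of a polynomial ring, $R$ has finite global dimension. Since $R/(z)$ is a polynomial ring, $R$ is regular of dimension $m+4$. By Lemma \ref{lem-rad}, $\mfr=(h,u,w_1,\dots,w_m)$. So $R/\mfr=\kk[s,z]/(sz)$ has GK-dimension one.

Give $s$ weight $0$, give $h,u,w_j$ weight $1$, and give $z$ weight $2$. Let $V_n$ be spanned by the elements $h^ic$ of weight at least $n$, where $c$ is a monomial in $s,u,z,w_j$. The derivation $\delta$ raises weights by at least one, so $V_nV_{n'}\subseteq V_{n+n'}$. Hence the $V_n$ are ideals with $\mfr^n\subseteq V_n$, and their intersection is zero. Right multiplication by $s$ is injective on $R/V_n$. So Lemma \ref{lem-gcm} applies.

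\emph{Type II.} Regularity follows from Lemma \ref{lem-II}. Identify the character group of $G$ with $\mathbb Z/6$ so that $x$ has character $1$. Then $f$ and the $w_j$ have character $1$, and $y$ has character $-1$. Let $J=(z,f,x^2,w_1,\dots,w_m)$. The algebra $R/J=\kk\langle x,y\rangle/(x^2,y^2)$ has GK-dimension one. It is spanned by alternating words, which have characters $0$ and $\pm1$. So $R^{(2)}\subseteq J$, and $\mfr\subseteq J$ by Lemma \ref{lem-rad}.

The same lemma gives $x^6,f^6,w_j^6\in\mfr$. Since $J$ is generated by a normalizing sequence, a prime containing $\mfr$ and $z$ contains $J$. A prime containing $\mfr$ but not $z$ contains $x,y$ and the $w_j$, because $\mfr[z^{-1}]=\mfu[z^{\pm1}]$. Thus $\GKdim R/\mfr=1$.

By Lemma \ref{lem-II}, $R$ is a free left module over the commutative polynomial ring $\kk[z,f,x^2,w_1,\dots,w_m]$. If $\mfn$ is the augmentation ideal of this ring, then $J=\mfn R$, and so $J^n=\mfn^nR$. Hence $J^n/J^{n+1}$ is a direct sum of shifts of $R/J$. Also $\Gamma_\mfm(R/J)=0$, since $xy+yx$ is regular in $R/J$. So Lemma \ref{lem-gcm} applies with $V_n=J^n$.
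\end{proof}

Put $p=m+3$. Let $\varepsilon=(-1)^m$ in type I, and $\varepsilon=(-1)^{m+1}$ in type II. Write $\kk_\pm$ for the module $U/\mfu$ with $\sigma$ acting as $\pm1$.

\begin{lemma}\label{lem-U}
The following hold as representations of $\langle\sigma\rangle$.
\begin{itemize}
\item[(i)] $\Ext^p_U(\kk_+,U)\cong\kk_\varepsilon$, and $\Ext^i_U(\kk_+,U)=0$ for $i\ne p$.
\item[(ii)] $H^0_\mfu(\kk_+)=\kk_+$, $H^2_\mfu(\kk_+)\cong\kk_-$, and $H^i_\mfu(\kk_+)=0$ for $i\ne0,2$.
\item[(iii)] $\Ext^i_U(\kk_+,\kk_+)=0$ for $i>p$. If $\varepsilon=-1$, then $\Ext^2_U(\kk_+,\kk_+)^\sigma\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the K\"unneth formula, adjoining a variable $w_j$ tensors the graded spaces in (i), (ii) and (iii) with $\kk_-[-1]$, $\kk_+$ and $\kk_+\oplus\kk_-[-1]$, respectively. So we may take $m=0$, if for (iii) we show that $\Ext^1_U(\kk_+,\kk_+)\cong\kk_-$ in type I and $\Ext^2_U(\kk_+,\kk_+)\cong\kk_+^2$ in type II.

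\emph{Type I.} Here $U$ is the enveloping algebra of the Lie algebra $\mathfrak g$ with basis $h,s,u$, and $\det(\sigma|_{\mathfrak g})=1$. The Chevalley-Eilenberg resolution gives (i) and the vanishing in (iii). Moreover, $\Ext^1_U(\kk_+,\kk_+)=(\mathfrak g/[\mathfrak g,\mathfrak g])^*\cong\kk_-$.

The abelian ideal $\mathfrak g'=\kk s+\kk u$ satisfies $[h,\mathfrak g']=\mathfrak g'$. So it lies in every power of $\mfu$, and $U/\mfu^n=\kk[h]/(h^n)$. The direct limit of the change of rings spectral sequences for $U\to\kk[h]$ is
$$H^i_{(h)}\big(\Lambda^j(\mathfrak g')^*\big)\Longrightarrow H^{i+j}_\mfu(\kk_+).$$
The element $h$ acts invertibly on $\Lambda^1$, and as zero on $\Lambda^0$ and $\Lambda^2$. Also $\sigma$ acts on $\Lambda^2$ as $-1$. This proves (ii).

\emph{Type II.} Setting $z=1$ in \eqref{eq-res} gives a resolution of $\kk_+$ over $U$. All matrix entries lie in $\mfu$ and are negated by $\sigma$. So the generators in homological degree $i$ have sign $(-1)^i$, and the spaces $\Ext^i_U(\kk_+,\kk_+)$ are $\kk_+,\kk_-^2,\kk_+^2,\kk_-$ for $i=0,1,2,3$. Since $R$ is GK-Cohen-Macaulay, $\Ext^i_R(\kk[z],R)=0$ for $i<3$. Hence the dual of our resolution is a resolution $F_\bullet$ of the left $U$-module $\kk$, given by the same matrices. This proves (i).

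Let $c=xy+yx$. The relation $r_1$ reads $2c=x^2c+cx^2$ in $U$, so $c$ lies in every power of $\mfu$. The algebra $U/(c)=\kk_{-1}[x,y]/(y^2+x^4-2x^2)$ is free over $\kk[x]$ with basis $1,y$. It follows that
$$T=\operatorname{gr}_\mfu U=\kk\langle x,y\rangle/(xy+yx,\ y^2-2x^2),$$
where $x$ and $y$ now both have degree one. The Hilbert series of $T$ is $(1+t)/(1-t)$.

Give $F_\bullet$ the $\sigma$-action for which the generators of $F_i$ have sign $(-1)^i$, and filter $F_i$ by $\mfu^{n-i}F_i$. The associated graded complex is $0\to T(-3)\to T(-2)^2\to T(-1)^2\to T\to0$, with $N$ replaced by its linear part. Its $H_0$ is $\kk$. Its $H_1$ is zero, since the rows of the linear part of $N$ give the defining relations of $T$. Its $H_3$ is zero, since $x$ is regular in $T$. Its Euler characteristic is
$$\frac{1+t}{1-t}\,(1-2t+2t^2-t^3)=1+t^3.$$
So $H_2$ is one dimensional and lies in internal degree $3$, where $\sigma$ acts as $-1$. Consequently, for $n\ge4$, the complexes $F_\bullet/\mfu^{n-\bullet}F_\bullet$ have homology $\kk_+$ in degree $0$ and $\kk_-$ in degree $2$ only, and the transition maps are quasi-isomorphisms. This inverse system is cofinal with $\{U/\mfu^n\otimes_UF_\bullet\}$. Since $\Ext^i_U(U/\mfu^n,\kk_+)$ is dual to $\Tor_i^U(U/\mfu^n,\kk)$, we obtain (ii).
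\end{proof}

\begin{proposition}\label{prop-nonvan}
If $\varepsilon=-1$, then $H^i_{\mfu^\sigma}(U^\sigma)\ne0$ for $i=p+1$ and for infinitely many other $i$.
\end{proposition}

\begin{proof}
We apply Section \ref{sec2} to $B'=U*\langle\sigma\rangle$ and $C=C(U)$. The quotient of $B'$ by the idempotent $\frac12(1+\sigma)$ is $\kk_-$. So $H^jC\cong\kk_-\otimes Y_j$ for some vector spaces $Y_j$. By Lemma \ref{lem-U}(ii), $H^s_\mfu(\kk_-)^\sigma$ is $\kk$ for $s=2$ and zero otherwise. Thus \eqref{eq-ss} gives $H^i_\mfu(C)^\sigma\cong Y_{i-2}$. By Lemma \ref{lem-U}(i), $H^i_\mfu(U)=0$ for $i\ne p$. Hence Theorem \ref{thm-gcm} yields
$$H^i_{\mfu^\sigma}(U^\sigma)\cong Y_{i-2}\qquad(i>p).$$

Recall that $\Ext_{B'}(-,-)=\Ext_U(-,-)^\sigma$. Since $\varepsilon=-1$, Lemma \ref{lem-U}(i) and \eqref{eq-C} show that $\Ext^i_{B'}(\kk_-,C)$ is $\kk$ for $i=p-1$ and zero otherwise. Consider the spectral sequence
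$$E^s\otimes Y_j\Longrightarrow\Ext^{s+j}_{B'}(\kk_-,C),\qquad E^s=\Ext^s_U(\kk_+,\kk_+)^\sigma.$$
It shows that the least $j$ with $Y_j\ne0$ is $p-1$. By Lemma \ref{lem-U}(iii), there is a largest $s$ with $E^s\neq0$, and $s\ge2$. If there were also a largest $j$ with $Y_j\ne0$, the corner term $E^s\otimes Y_j$ would survive in total degree $s+j>p-1$. This is impossible, so infinitely many $Y_j$ are nonzero.
\end{proof}

\begin{theorem}\label{thm-counter}
Let $3\le p<d$. There are a regular algebra $R$ of dimension $d$ and a cyclic group $G$, of order $2$ if $p$ is even and of order $6$ if $p$ is odd, with the following properties: $\Pty(R,G)=p$, the algebra $R$ is $G$-Cohen-Macaulay, and $H^i_\mfa(A)\ne0$ for $i=p+1$ and for infinitely many other $i$.
\end{theorem}

\begin{proof}
Let $m=p-3$. Take type I if $m$ is odd and type II if $m$ is even, so that $\varepsilon=-1$. For $d=p+1$ the theorem follows from Propositions \ref{prop-gcm} and \ref{prop-nonvan} and from \eqref{eq-loc}. For larger $d$, adjoin $d-p-1$ central variables of degree one on which $G$ acts trivially. This preserves regularity. It tensors $\mfr$, $\mfa$ and the local cohomology modules with a polynomial ring, and it leaves the pertinency unchanged.
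\end{proof}

Corollary \ref{cor0.3} follows from Theorems \ref{thm-small} and \ref{thm-counter}, since \eqref{eq-dual} forces $H^{p+1}_\mfa(A)=0$. Our examples for even $p$ are generated in degree one, while those for odd $p$ have a generator of degree two.

\begin{example}\label{ex-gor}
Take type I with $m$ even. The homological determinant of $\sigma$ can be computed modulo the invariant central element $z$, and it equals $(-1)^m=1$. By Proposition \ref{prop-gcm} and Theorem \ref{thm-gor}, $A$ is $\mfa$-Cohen-Macaulay of dimension $m+3$. On the other hand, the $B$-module $M=\kk_-[z^{\pm1}]$ has $M^G=0$, while $H^2_\mfr(M)^G\cong\kk[z^{\pm1}]$ by Lemma \ref{lem-U}(ii). So (T) fails, and therefore (AR) fails. This action is covered by Theorem \ref{thm0.1}, but not by \cite[Theorem 0.1]{HZ}.
\end{example}

\begin{remark}
In Example \ref{ex-gor} the algebra $A$ is AS-Gorenstein and $\mfa$-Cohen-Macaulay, yet \eqref{eq-dual} fails by Theorem \ref{thm-dual}. So finite injective dimension is not sufficient for the isomorphism $R\Gamma_\mfa(X)\cong X\otimes^L_AR\Gamma_\mfa(A)$, although it is offered in \cite[Theorem 5.5]{HZ} as an alternative to finite cohomological dimension. The main results of \cite{HZ} use only the latter hypothesis and are not affected.
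\end{remark}

\end{document}
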